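\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title[The Bernstein Theorem For Self-shrinkers]{The Bernstein Theorem For Self-shrinkers By Integration By Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Lu Wang's theorem that every entire graphical self-shrinker in $\Real^{n+1}$ is a hyperplane. Earlier proofs rely on an area estimate or on the strong maximum principle. This one uses neither: it integrates over $\Real^n$ a single identity, which follows from the equation by the product rule.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this note is to prove by calculus alone that entire graphical self-shrinkers are flat, in every dimension and with no condition at infinity. A hypersurface $\Sigma\subset\Real^{n+1}$ with position vector $X$, unit normal $\mathbf n$ and mean curvature $H=\Div_\Sigma\mathbf n$ is a self-shrinker if
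\begin{equation}
\label{shrinker}
H=\tfrac12\langle X,\mathbf n\rangle .
\end{equation}
Equivalently, the dilates $\sqrt{-t}\,\Sigma$, $t<0$, form a mean curvature flow. Such flows model singularities; see Huisken \cite{H} and Colding and Minicozzi \cite{CM}.

Ecker and Huisken \cite{EH} proved the flatness of entire graphical self-shrinkers under a polynomial growth condition, and L.~Wang \cite{W} removed that condition. Her proof combines a weighted stability inequality, a calibration estimate for the area, and a height estimate obtained by comparison with shrinking spheres. Ding, Xin and Yang \cite{DXY} gave another integral proof, which rests on the volume growth theorem of Ding and Xin \cite{DX}. Hieu \cite{Hi} proposed a calibration argument that relies on the Gaussian isoperimetric theorem. A second group of proofs is pointwise, in the spirit of the work of Chau, Chen and Yuan \cite{CCY} on Lagrangian graphs; see Ding and Z.~Wang \cite{DW} and Li, Xu and Yuan \cite{LXY}. The proof in \cite{LXY} is the simplest earlier one that we know. It starts from the elliptic equations satisfied by $|X|^2$ and by the vertical component $f$ of $\mathbf n$. A barrier and the comparison principle show that $f$ attains its infimum, and the strong maximum principle then shows that $f$ is constant. Both \cite{DXY} and \cite{LXY} also treat certain hypersurfaces that are not graphs, which we do not consider.

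Our observation is that $f$ is also the Jacobian of the projection from $\Sigma$ to $\Real^n$. The proofs in \cite{W} and \cite{DXY} integrate the equation for $f$ by parts once. This leaves an error term involving the area of $\Sigma$, which then has to be estimated. If one integrates by parts twice, the error term carries a factor $f$. It is therefore an integral against Lebesgue measure on $\Real^n$, and it is dominated by a Gaussian integral that does not depend on $\Sigma$. Thus no stability inequality, area or height estimate, barrier or maximum principle is needed. Written on $\Real^n$, the computation also dispenses with the Laplacian of $\Sigma$ and the Codazzi equations, and it quotes no earlier result.

We have not found this argument in the literature, but its ingredients are familiar. The equation for $f$ appears in \cite{EH} and \cite{CM} and is the starting point of \cite{W}. Liouville theorems for integrable superharmonic functions are known from Grigor'yan \cite{G}, and cut-off functions with small Laplacian are a standard device; see G\"uneysu \cite{Gu}. The idea of integrating a curvature identity over the base of a graph, using only that the normal is bounded, goes back at least to Heinz \cite{He} and Chern \cite{C}.

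In what follows $D=(\partial_1,\dots,\partial_n)$, $\Div$ and $\Delta$ are the Euclidean operators on $\Real^n$, $B_R\subset\Real^n$ is the open ball of radius $R$ about the origin, and repeated indices are summed from $1$ to $n$. To a function $u$ we associate
\[
W=\sqrt{1+|Du|^2},\qquad \nu=(\nu_1,\dots,\nu_n)=\frac{Du}{W},\qquad \rho=e^{-(|x|^2+u^2)/4}.
\]
We prove the following theorem of Wang \cite{W}.

\begin{thm}
\label{main}
Let $n\geq1$, and let $u:\Real^n\to\Real$ be a smooth solution of
\begin{equation}
\label{pde}
\Div\left(\frac{Du}{\sqrt{1+|Du|^2}}\right)=\frac{x\cdot Du-u}{2\sqrt{1+|Du|^2}}.
\end{equation}
Then $u(x)=a\cdot x$ for some $a\in\Real^n$.
\end{thm}

\begin{rem}
In our notation, (\ref{pde}) reads
\begin{equation}
\label{eq}
\Div\nu=\tfrac12\left(x\cdot\nu-uW^{-1}\right).
\end{equation}
The graph $\Sigma$ of $u$ has upward normal $\mathbf n=(-\nu,W^{-1})$ and $H=-\Div\nu$, so this is the same equation as (\ref{shrinker}).
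\end{rem}

\section{Proof of Theorem \ref{main}}
First, we express the curvature of the graph in terms of $\nu$. Differentiating $\nu=Du/W$ gives $(\partial_j\nu_i)=G\,D^2u$, where $G=W^{-1}(I-\nu\otimes\nu)$ is positive definite because $|\nu|<1$. Hence
\begin{equation}
\label{A}
|A|^2:=\partial_i\nu_j\,\partial_j\nu_i=\tr\big((G\,D^2u)^2\big)=\big|G^{1/2}\,D^2u\,G^{1/2}\big|^2
\end{equation}
is nonnegative, and it vanishes only where $D^2u=0$. (It is the squared norm of the second fundamental form, which explains the notation.)

Second, we write $\rho|A|^2$ as a sum of derivatives of functions with Gaussian decay.

\begin{lem}
\label{lemma}
Every smooth solution of \eqref{pde} satisfies
\begin{equation}
\label{key}
\rho|A|^2=\partial_i\partial_j(\rho\,\nu_i\nu_j)-\Delta\rho-\tfrac12\Div(\rho\,x).
\end{equation}
\end{lem}

\begin{proof}
We have $D\rho=-\frac12\rho\,(x+uDu)$. From $Du=W\nu$ and $|\nu|^2+W^{-2}=1$ we get
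\[
Du\cdot\nu=W-W^{-1},\qquad Du\cdot\partial_j\nu=-\partial_j(W^{-1}).
\]
Therefore (\ref{eq}) and its derivative, in which the terms $\nu_j$ and $-W^{-1}\partial_ju$ cancel, can be written as
\[
\Div\nu=\tfrac12(x+uDu)\cdot\nu-\tfrac12uW,\qquad
\Div\partial_j\nu=\tfrac12(x+uDu)\cdot\partial_j\nu .
\]
That is,
\begin{equation}
\label{two}
\Div(\rho\,\nu)=-\tfrac12\rho\,uW,\qquad \Div(\rho\,\partial_j\nu)=0.
\end{equation}
By the first equation in (\ref{two}),
\[
\partial_j(\rho\,\nu_i\nu_j)=\nu_j\,\rho\,\partial_j\nu_i-\tfrac12\rho\,u\,\partial_iu
=\nu_j\,\rho\,\partial_j\nu_i+\partial_i\rho+\tfrac12\rho\,x_i .
\]
Apply $\partial_i$ and sum over $i$. By the second equation in (\ref{two}), the first term on the right becomes $\rho\,\partial_i\nu_j\,\partial_j\nu_i=\rho|A|^2$. This gives (\ref{key}).
\end{proof}

Finally, we integrate. Fix a nonnegative $\varphi\in C_c^\infty(\Real^n)$ with $\varphi=1$ on $B_1$, and put $\eta(x)=\varphi(x/R)$ for $R\geq1$. Multiply (\ref{key}) by $\eta$ and move all the derivatives onto $\eta$. Since $|\nu|<1$ and $0<\rho\leq e^{-|x|^2/4}$, we obtain
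\begin{equation}
\label{int}
\begin{split}
\int_{B_R}|A|^2\rho\,dx\leq\int_{\Real^n}\eta\,|A|^2\rho\,dx
&=\int_{\Real^n}\left(\nu_i\nu_j\,\partial_i\partial_j\eta-\Delta\eta+\tfrac12x\cdot D\eta\right)\rho\,dx\\
&\leq\frac CR\int_{\Real^n}(1+|x|)\,e^{-|x|^2/4}\,dx,
\end{split}
\end{equation}
where $C$ depends only on $n$ and $\varphi$. Letting $R\to\infty$ gives $|A|^2\equiv0$. By (\ref{A}), $u=a\cdot x+b$, and substituting this into (\ref{pde}) gives $b=0$. This proves Theorem \ref{main}. \qed

\begin{rem}
Here is the geometric form of the argument, as described in the introduction. The operator $\mathcal L=\Delta_\Sigma-\frac12\langle X,\nabla_\Sigma\,\cdot\,\rangle$ of \cite{CM} is symmetric with respect to $\rho\,d\mu$, where $d\mu=W\,dx$ is the area element. The function $f=W^{-1}$ satisfies $\mathcal Lf=-|A|^2f$; see \cite{CM} or \cite{W}. Since $f\,d\mu=dx$,
\[
\int_{\Real^n}\eta\,|A|^2\rho\,dx=-\int_\Sigma\eta\,(\mathcal Lf)\,\rho\,d\mu
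=-\int_\Sigma f\,(\mathcal L\eta)\,\rho\,d\mu=-\int_{\Real^n}(\mathcal L\eta)\,\rho\,dx .
\]
On a graphical self-shrinker, $\mathcal L=(\delta_{ij}-\nu_i\nu_j)\partial_i\partial_j-\frac12x\cdot D$; see \cite[Section 2]{DXY}. So this is the equality in (\ref{int}), and a reader who grants these standard formulas may use it in place of Lemma \ref{lemma}.
\end{rem}

\end{document}
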